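\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\PDP}{\textsf{Planar Disjoint Paths}}

\begin{document}
\title{Truly Linear Algorithm for the Planar Disjoint Paths Problem:\\ Exponential in $k^2$ Plus Linear in $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \PDP{} problem asks for vertex-disjoint paths joining $k$ prescribed pairs of vertices in an undirected planar graph with $n$ vertices.
We solve it deterministically in $O(n)+2^{O(k^2)}$ time, where the constant in $O(n)$ does not depend on $k$.
The best previous bound was $2^{O(k^2)}n$ [SODA 2023].
The main step is a kernelization that runs in $O(n)$ time.
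On a surface of Euler genus $g$ it yields time $O(n)+2^{O(k^2+g^2)}$, improving $2^{O(k^2+g^2)}n$ [arXiv 2026].
For a plane graph whose terminals lie on $h$ faces it yields time $O(n)+2^{O(h^2)}k^{O(h)}$.
\end{abstract}

\section{Introduction}
An instance of \textsf{Disjoint Paths} consists of an undirected graph $G$ on $n$ vertices and a set $T$ of $k$ pairs $(s_i,t_i)$ of distinct vertices, called \emph{terminals}.
The task is to join every $s_i$ to $t_i$ so that no two of the paths share a vertex.
This is NP-hard even on planar graphs~\cite{Lynch}.
Robertson and Seymour~\cite{RS13} solved it in $f(k)n^3$ time, and the dependence on $n$ was later lowered to $n^2$~\cite{KKR} and $n^{1+o(1)}$~\cite{KPS}.
Cavallaro et al.~\cite{CGKTW} recently obtained a doubly exponential dependence on $k$.

Much better bounds are known for planar graphs.
Reed~\cite{Reed} gave a linear-time algorithm for every fixed $k$.
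Building on the irrelevant vertex theorem of Adler et al.~\cite{Adler}, Lokshtanov et al.~\cite{LMPSZ} obtained time $2^{O(k^2)}n^{O(1)}$.
Cho, Oh and Oh~\cite{COO} combined the two features in a $2^{O(k^2)}n$-time algorithm.
W{\l}odarczyk and Zehavi~\cite{WZ} showed that a kernel of size polynomial in $k$ and the treewidth can be computed in polynomial time.
Cho, Oh and Wiederrecht~\cite{COW} extended both results to surfaces of Euler genus $g$, with time $2^{O(k^2+g^2)}n$.

In these bounds the input size is multiplied by a function of $k$.
Algorithms with running time $O(n)+f(k)$ are called \emph{truly linear}~\cite{Bumpus}; see~\cite{KLS} for a general theorem of this kind.
A bound $2^{O(k^2)}n$ implies $O(n^{1+\varepsilon})+2^{O(k^2/\varepsilon)}$, but the second term blows up as $\varepsilon\to0$.
We show that truly linear time is possible with no loss in the dependence on $k$.

\begin{theorem}\label{thm:main}
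\PDP{} can be solved deterministically in $O(n)+2^{O(k^2)}$ time.
\end{theorem}

Thus the problem takes $O(n)$ time for all $k\le\varepsilon\sqrt{\log n}$, for some constant $\varepsilon>0$.
The theorem follows from a kernelization that takes linear time for every $k$.
Two graphs are \emph{equivalent} on a vertex set if the same pairings of its vertices can be linked in both; see Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:kernel}
Let $G$ be a connected graph with $n$ vertices and edges, given with a cellular embedding on a closed surface of Euler genus $g$. Let $\bar T$ be a set of $2k$ terminals.
In $O(n)$ time we can compute a graph $G'$ on the same surface that is equivalent to $G$ on $\bar T$ and has size
\begin{enumerate}
\item[(a)] $2^{O(k+g)}$;
\item[(b)] $(k+g+t)^{O(1)}$, if an upper bound $t$ on the treewidth of $G$ is given;
\item[(c)] $2^{O(h)}k^{O(1)}$, if $g=0$ and $h$ faces covering $\bar T$ are given. In this case $h$ faces of $G'$ cover $\bar T$.
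\end{enumerate}
Disjoint paths between terminals in $G'$ can be turned into disjoint paths with the same ends in $G$ in $O(n)$ time.
\end{theorem}

\begin{corollary}\label{cor:times}
In cases (a), (b) and (c), \textsf{Disjoint Paths} can be solved in time
\[
O(n)+2^{O(k^2+g^2)},\qquad O(n)+(k+g+t)^{O(k+g)},\qquad O(n)+2^{O(h^2)}k^{O(h)},
\]
respectively.
\end{corollary}

The first two bounds make the corresponding bounds of~\cite{COO,COW} additive.
For terminals on $h$ faces, polynomial time was known for fixed $h$~\cite{Schrijver} and linear time for $h\le2$~\cite{RWW2}.
We do not lower the exponent $k^2$ in the worst case.

\section{Preliminaries}\label{sec:prelim}
We work on a word RAM with $O(\log n)$-bit words.
Graphs may have loops and parallel edges, and $|H|$ is the number of vertices and edges of $H$.
``Disjoint'' means vertex-disjoint.

A \emph{pattern} on a vertex set $B$ is a family $\Pi$ of disjoint subsets of $B$ of size one or two.
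A \emph{$\Pi$-linkage} is a family of disjoint paths, one for each $\pi\in\Pi$, having $\pi$ as its set of ends.
The paths may pass through vertices of $B$ that do not occur in $\Pi$.
Two graphs containing $B$ are \emph{equivalent on $B$} if the same patterns have linkages in both.
When we take a \emph{minor}, the vertices of $B$ are kept and stay distinct.
A linkage in a minor lifts to the original graph in linear time, by a search in each contracted set.

\begin{lemma}\label{lem:glue}
Let $H$ and $H'$ be equivalent on $B$, and let $G$ and $G'$ arise from them by the same identifications among vertices of $B$.
Then $G$ and $G'$ are equivalent on every subset of the image of $B$.
\end{lemma}
\begin{proof}
The edges of a linkage in $G$ form disjoint paths in $H$ with ends in $B$.
Take their pairs of ends, add as a singleton every vertex of $B$ on none of these paths, and take a linkage for this pattern in $H'$.
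A vertex of $B$ outside this pattern was an inner vertex of an old path, and all other copies of it are singletons.
Hence, after the identifications, the new paths join up into a linkage with the old ends. The converse is symmetric.
\end{proof}

Since $H$ may be disconnected, the lemma allows us to cut a graph into parts and replace each part by an equivalent one.

\subsection{Radial Distance and Radial Curves}
A \emph{piece} is a graph drawn on a compact surface and meeting the boundary only in vertices, its \emph{boundary vertices}.
Equivalence of pieces refers to these vertices.
They divide the boundary into \emph{gaps}, and a face containing a gap is a \emph{boundary face}.

A \emph{radial curve} meets the graph only in vertices, and its \emph{length} is the number of times it does so.
A \emph{noose} is a simple closed radial curve.
The \emph{distance} between two faces is the least length of a radial curve joining them.
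The \emph{depth} of a face is its distance from the nearest boundary face.
Cutting along a radial curve duplicates the vertices on it.

For a set $F$ of faces, let $\partial F$ be the set of edges with exactly one side in $F$.
Going around a vertex gives the following.

\begin{observation}\label{obs:parity}
A vertex has odd degree in $\partial F$ if and only if it is a boundary vertex with exactly one of its two gaps in $F$.
If $\partial F$ is finite and there are exactly two such vertices, then $\partial F$ contains a path between them.
\end{observation}

To represent drawings whose faces are not disks, we keep deleted edges and vertices as dummies, add dummy edges where necessary, and subdivide the dummy edges.
Radial curves are then walks in the vertex--face incidence graph of a cellular embedding, in which real vertices have weight $1$ and all other nodes have weight $0$.
So shortest-path trees and cuts take linear time.
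Isolated vertices other than terminals and boundary vertices are discarded.

\subsection{Rings}
A \emph{ring} is a piece on an annulus.
We write $X$ and $Y$ for the sets of boundary vertices on its two circles, and $\delta_X(f)$ and $\delta_Y(f)$ for the distances from a face $f$ to the boundary faces on these circles.
The \emph{thickness} of the ring is $\min_f(\delta_X(f)+\delta_Y(f))$.
A path of a linkage is \emph{traversing} if it has one end in $X$ and one in $Y$.
Every other path, including a singleton, is a \emph{visitor}.
When we speak of the sides of a path, we regard its inner vertices as pushed slightly off the boundary.

Ripphausen-Lipa, Wagner and Weihe~\cite{RWW} find a maximum family of internally disjoint $s$--$t$ paths in an undirected planar graph in linear time.
This gives a maximum family of disjoint traversing paths in a ring.
One search in the residual graph then gives the minimum $X$--$Y$ separator closest to $X$, or closest to $Y$.
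A minimum separator is the vertex set of a noose going around the annulus, and a search in the incidence graph finds this noose.

\section{Overview}
\subsection{Sketch of~\cite{COO,WZ} and Obstacles to Truly Linear Time}
The algorithm of~\cite{COO} removes irrelevant vertices, cuts the plane into rings along short nooses, and tests $2^{O(k^2)}$ homology classes of solutions.
Each stage reads the graph many times.
The first stage cuts at the terminals recursively, the second runs up to $2^{O(k)}$ flow augmentations, and the third processes the whole graph once per class.
A kernel removes the last obstacle.
However, the kernelization of~\cite{WZ} deletes irrelevant edges one at a time and computes many minimum cuts.
We have to reach a kernel with a constant number of passes.

\subsection{Our Methods}
Let $w$ be a number of concentric cycles that makes a vertex irrelevant (Section~\ref{sec:irrelevant}).
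One breadth-first search exposes $O(k+g)$ terminal-free rings with boundaries of size $O(w)$, outside of which all distances can be made small (Section~\ref{sec:cut}).
It remains to compress disks and rings in linear time.

\paragraph{Disks.}
We cut a disk along shortest radial curves into \emph{lenses} and contract each lens to a \emph{ladder}.
A ladder is described by a word in the adjacent transpositions of a symmetric group.
The letters that fail to increase the number of inversions can be dropped, and one scan finds them (Section~\ref{sec:disk}).

\paragraph{Rings.}
We describe traversing paths by height functions.
An explicit formula interpolates between two of them whenever there is one spare path.
If there is none, two shortest-path computations determine all possible windings (Section~\ref{sec:ring}).

\paragraph{Earlier ideas.}
The use of rings follows~\cite{Reed,COO}, and the division of a ring at its two extreme minimum separators is from~\cite{WZ}.
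Linkages in disks and cylinders were characterized in~\cite{RS6}, and potentials on faces go back to Hassin~\cite{Hassin}.
Our lenses resemble the slices of Bouttier and Guitter~\cite{BG}.
The local moves on ladders come from the theory of planar electrical networks~\cite{CGV,CIM}, and the scan is Tiskin's seaweed combing~\cite{Tiskin}.

\section{Irrelevant Vertex Technique}\label{sec:irrelevant}
A vertex $v$ is \emph{$w$-isolated} if $w$ disjoint cycles bound nested closed disks that contain $v$ in their interiors and contain no terminal.
We call $w\ge1$ a \emph{threshold} if, in every subgraph of a subdivision of $G$, deleting a $w$-isolated vertex preserves equivalence on $\bar T$.

\begin{lemma}[Mazoit {\cite[Theorem 1]{Mazoit}}]\label{lem:mazoit}
There is an explicit threshold $w=2^{O(k+g)}$ for all graphs with $2k$ terminals on a surface of Euler genus $g$.
\end{lemma}

A threshold allows many deletions after a single search.

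\begin{lemma}\label{lem:deep}
Let $w$ be a threshold, and let $\Delta$ be a terminal-free disk obtained by cutting along radial curves.
Deleting all edges of $\Delta$ whose two sides have depth more than $w$ preserves equivalence on $\bar T$.
Afterwards every face of $\Delta$ has depth at most $w+1$.
\end{lemma}
\begin{proof}
Let $F_i$ be the set of faces of depth at least $i$.
The graphs $\partial F_2,\dots,\partial F_{w+1}$ are disjoint, avoid the boundary of $\Delta$, have only even degrees, and contain no edge to be deleted.
If $e$ is to be deleted, each of them separates the midpoint of $e$ from the boundary, and so contains a cycle around it.
Hence a vertex subdividing $e$ is $w$-isolated, also after other such edges have been deleted.
Finally, a new face either contains an old face of depth at most $w$ or is incident with a surviving edge, which has such a side.
\end{proof}

The rest of this section gives thresholds for cases (b) and (c).

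\subsection{Shallow Visitors and Small Treewidth}
We first record how to keep visitors near the boundary. This is used again in Section~\ref{sec:ring}.

\begin{lemma}\label{lem:truncate}
Consider a ring with $|X|\le b$ and thickness at least $b$, and a pattern $\Pi$ on $X$.
For each pair $\pi\in\Pi$ let $F_\pi$ be a set of faces such that $\pi$ is the set of vertices of $X$ with exactly one gap in $F_\pi$. For a singleton let $F_\pi=\emptyset$.
Let $V_\pi$ consist of $\pi$ and the vertices incident with $F_\pi$.
Write $\pi'\prec\pi$ if all faces incident with $V_{\pi'}$ are in $F_\pi$.
Suppose that $V_\pi\cap V_{\pi'}=\emptyset$ whenever $\pi\ne\pi'$ are incomparable.

Then there is a $\Pi$-linkage in which the path for $\pi$ lies in $V_\pi$, and every vertex and edge is incident with a face having $\delta_X<b$.
\end{lemma}
\begin{proof}
Let $r(\pi)\le b$ be the size of a longest $\prec$-chain with top element $\pi$, and let $F'_\pi=\{f\in F_\pi:\delta_X(f)<r(\pi)\}$.
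This set contains the same gaps on the $X$-circle as $F_\pi$ and no gap on the $Y$-circle.
By Observation~\ref{obs:parity}, $\partial F'_\pi$ contains a path joining the pair $\pi$.
Let $\pi'\prec\pi$, and let $x$ be a vertex on the path for $\pi'$.
All faces at $x$ lie in $F_\pi$ and have $\delta_X\le r(\pi')<r(\pi)$, so they lie in $F'_\pi$.
Hence $x$ is not on the path for $\pi$.
\end{proof}

\begin{corollary}\label{cor:shallow}
In a ring with $|X|,|Y|\le b$ and thickness at least $b$, the visitors of any linkage can be rerouted, without changing the traversing paths, so that every vertex and edge of a visitor on $X$ is incident with a face having $\delta_X<b$, and likewise for $Y$.
\end{corollary}
\begin{proof}
For a visitor on $X$, let $F_\pi$ be the set of faces that it cuts off from the $Y$-circle, and symmetrically for $Y$.
The regions cut off on one side are nested or disjoint. They avoid the traversing paths and the regions on the other side.
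Apply Lemma~\ref{lem:truncate} on both sides.
\end{proof}

\begin{lemma}\label{lem:tw}
If $G$ has treewidth at most $t$, where $t\ge2$, then $2t+4$ is a threshold.
\end{lemma}
\begin{proof}
Subgraphs of subdivisions of $G$ have treewidth at most $t$.
Let $C_1,\dots,C_{2t+4}$ isolate $v$, listed from the inside out.
Suppose that $t+2$ disjoint paths $Q_j$ join $C_{t+3}$ to $C_{2t+4}$.
Then the sets $C_i\cup Q_j$ with $i\ge t+3$ form a bramble of order at least $t+2$, which forces treewidth at least $t+1$~\cite{ST}.
So by Menger's theorem some noose of length at most $t+1$ bounds a terminal-free disk containing $C_{t+2}$ in its interior.
Make a hole in a face at $v$. The disk becomes a ring with $Y=\emptyset$ in which all faces at $v$ have $\delta_X\ge t+2$.
By Corollary~\ref{cor:shallow}, any linkage can be rerouted inside the disk so as to avoid $v$.
\end{proof}

\subsection{Terminals on Few Faces}
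For terminals on $h$ faces, Cavallaro et al.~\cite{CGKTW} bound the treewidth of vital linkages by $k^{O(1)}2^{h^{O(1)}}$.
We need an exponent linear in $h$.
The minimal counterexample below follows Mazoit~\cite{Mazoit}, the search for a grid met evenly by every path follows Adler et al.~\cite{Adler}, and the reflection is due to Schaefer and \v{S}tefankovi\v{c}~\cite{SS}.

\begin{lemma}\label{lem:faces}
If $G$ is drawn on the sphere and $h\le 2k$ faces cover $\bar T$, then $w=10k(k+1)2^h$ is a threshold.
\end{lemma}
\begin{proof}
Fix a pattern and delete its singletons from the graph. In this proof, the terminals are the vertices of its pairs.
Assign each terminal to one of the faces. From each face that receives a terminal, remove an open disk, a \emph{hole}, touching exactly the assigned terminals.
Let $\Sigma_0$ be the remaining surface.
Suppose that some graph on $\Sigma_0$ has a linkage $\mathcal P$, but every linkage uses a vertex $v$ isolated by cycles $C_1,\dots,C_w$, listed from the inside out.
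Take such a graph of minimum size, and put $C_0=\{v\}$.

\emph{Structure.}
An edge that is neither in $\mathcal P$ nor on a cycle $C_i$ could be deleted, and an edge in both could be contracted.
So $\mathcal P$ consists exactly of the edges off the cycles, and it is the only linkage.
A vertex of degree two other than $v$ could be suppressed. Hence all vertices are on $\mathcal P$, and all non-terminals are on $C_0\cup\dots\cup C_w$.
Uniqueness excludes shortcuts:
\begin{equation}\label{eq:short}
\text{no edge of a cycle $C_i$ joins two vertices of the same path of $\mathcal P$.}
\end{equation}
Let $e$ be an edge of $\mathcal P$ with both ends on $C_i$.
If $e$ lay inside $C_w$, or cut off a hole-free disk from the outside of $C_w$, we could reroute $C_i$ through $e$ and then contract $e$.
So neither happens. In particular, every edge of $\mathcal P$ inside $C_w$ joins $C_{i-1}$ to $C_i$ for some $i$.

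No vertex $x\in C_i$ has both of its $\mathcal P$-edges going inward.
Indeed, take such an $x$ with $i$ minimum. Then $i\ge2$, and the two edges cut off an arc of $C_{i-1}$.
By~\eqref{eq:short} this arc has an inner vertex. It cannot have an outward edge, which contradicts the choice of $i$.

Call a vertex of $C_i$ a \emph{tip} if both of its $\mathcal P$-edges go outward; $v$ is a tip.
The edges of a tip on $C_i$ with $i<w$ cut off an arc of $C_{i+1}$. This arc has an inner vertex by~\eqref{eq:short}, and that vertex must be a tip.
So every cycle has a tip, and at least $2(i+1)$ edges join $C_i$ to $C_{i+1}$.

There are at most $10k$ tips on $C_w$.
At most $2k$ of them are adjacent to terminals. Each other one is the common end of two outer chords of $C_w$.
The outer chords divide the outside of $C_w$ into regions that form a tree, and every leaf region contains a hole.
The angle at a tip cannot lie in a hole-free region bounded by only two chords. The opposite arc of such a region has no inner vertex, since that vertex would have an outward edge, so the arc violates~\eqref{eq:short}.
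The remaining regions have total degree at most $4h\le8k$ in the tree, which proves the claim.

\emph{A grid.}
Put $M=(k+1)2^h$.
The edges between $C_{w/2}$ and $C_{w/2+1}$ continue outward along $\mathcal P$. This gives more than $w$ disjoint strands, each meeting each of the outer $w/2$ cycles once.
If the sector between two consecutive strands contains another vertex, then an innermost such vertex is a tip, and so the sector contains a tip of $C_w$.
This happens for at most $10k$ sectors.
Hence $M=w/(10k)$ consecutive strands are the columns of a grid whose rows lie on these $w/2\ge2M$ cycles.

Take a curve that crosses the columns in order and otherwise avoids $\mathcal P$, with points $a_0,\dots,a_M$ before, between and after the crossings.
The set $\Sigma_0\setminus\mathcal P$ has at most $k+1$ components. In each, fix a base point and a curve in $\Sigma_0$ from it to $a_0$.
For each $j$ form a closed curve that goes from $a_0$ to $a_j$, then to the base point while avoiding $\mathcal P$, and then back along the fixed curve.
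Since $|H_1(\Sigma_0;\mathbb Z_2)|\le2^h$, two indices $j<j'$ have the same component and the same homology class.
The sum of their closed curves crosses every path of $\mathcal P$ an even number of times.
Therefore every path contains an even number of the columns between $a_j$ and $a_{j'}$. Restrict the grid to these columns.

\emph{Rerouting.}
For each path, let $c_1,c_2,\dots$ be its columns in order, and let $O_i$ be its subpath between $c_{2i-1}$ and $c_{2i}$.
All these subpaths are disjoint and lie outside the grid, so their ends form a non-crossing matching on the perimeter.
Reflect this matching, exchanging top and bottom.
The result is non-crossing and matches the start of $c_{2i-1}$ with the end of $c_{2i}$.
It can be routed in the grid: use $M/2$ rows at the top and at the bottom for the pairs on one side, and one middle row for each remaining pair.
Replacing each $c_{2i-1}O_ic_{2i}$ by its new route gives a second linkage, a contradiction.
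\end{proof}

\section{Cutting the Surface into $O(k+g)$ Rings}\label{sec:cut}
Throughout this section $w$ is a threshold.

\subsection{Bands, Caps and Tubes}
Fix a face $F^*$, and let the \emph{level} of a face be its distance from $F^*$.
For $i\ge1$ let $K_i$ be the union of the closed faces of level less than $i$, and let $U_i$ be a thin regular neighborhood of $K_i$.
Faces with a common vertex differ in level by at most one, so $U_i$ lies in the interior of $K_{i+1}$.
The boundary of $U_i$ consists of disjoint simple closed curves, the \emph{level curves} of level $i$. They meet only faces of level $i$.
Every edge is crossed at most twice by level curves. We subdivide it at the crossings, so that the level curves become nooses.

The level curves cut the surface into \emph{bands}.
A band between $U_{i-1}$ and $U_i$ has \emph{lower} curves of level $i-1$ and \emph{upper} curves of level $i$.
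The \emph{root band} is $U_1$.

\begin{observation}\label{obs:descent}
From every point of a band off $G$, a radial curve of length at most one inside the band leads to a lower curve, or to $F^*$ in the root band.
\end{observation}
\begin{proof}
The point lies in a face of level $i-1$ or in the margin $U_i\setminus K_i$.
In the second case, follow the margin to a vertex of $K_i$ and pass through it into a face of level $i-1$.
For $i\ge2$, this face has a vertex in $K_{i-1}$, so it meets a lower curve.
\end{proof}

A band is \emph{special} if it is the root band or contains a terminal.
While some non-special band is a disk, merge it into the band across its boundary, which is necessarily its lower curve.
The maximal disks absorbed in this way are called \emph{caps}.
A descent as in Observation~\ref{obs:descent} that starts outside the caps never enters one.

After the merging, a band is \emph{regular} if it is a non-special annulus with one lower and one upper curve.
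A \emph{tube} is a maximal chain of regular bands. It is an annulus whose curves have consecutive levels.

\begin{lemma}\label{lem:tubes}
There are $O(k+g)$ irregular bands and $O(k+g)$ tubes. The caps and tubes can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
The Euler characteristics of the bands sum to $2-g$, and only the at most $2k+1$ special bands contribute positively.
So $O(k+g)$ bands have negative characteristic.
The other non-special irregular bands are M\"obius bands and annuli with two lower curves.
Cutting along the core of each of the former and one lower curve of each of the latter leaves the surface connected, so there are at most $g$ of them.
For the same reason, the adjacency graph of the bands has cycle rank at most $g$, which bounds the number of tubes.
The characteristics are computed by counting cells, and each merge takes constant time on the adjacency graph.
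\end{proof}

\subsection{Short Nooses in a Tube}
A \emph{window} is the union of $L=2w+2$ consecutive bands of a tube.

\begin{lemma}\label{lem:window}
In time linear in the size of a window, we can delete edges of it, preserving equivalence on $\bar T$, and find a noose of length at most $4w+2$ that goes around it in its interior.
\end{lemma}
\begin{proof}
Let the curves of the window have levels $a,\dots,a+L$, and let $\Gamma$ be the one of level $a+w+1$.
Observation~\ref{obs:descent} gives a radial arc $\gamma$ across the window that passes through one face of each level and crosses $\Gamma$ once.
Cutting along $\gamma$ gives a disk with bottom, top, left and right sides. Apply Lemma~\ref{lem:deep} to it.

Faces and distances below refer to the disk before the deletion.
The curve $\Gamma$ passes through faces $f_1,\dots,f_s$ from left to right, and consecutive ones share an edge.
All of them have distance more than $w$ from the bottom and the top.
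Let $f_i$ be the last one within distance $w$ of the left side. Let $f_j$ be the first one with $j\ge i$ within distance $w$ of the right side.
The faces strictly between them have depth more than $w$, so the deletion merges them.
This gives a radial curve of length at most $2w+2$ from left to right.
It uses only faces with levels in $[a+1,a+2w+1]$, so its ends can be joined along $\gamma$ through at most $2w$ vertices.
The resulting closed curve winds once around the window. Removing its loops leaves the required noose.
\end{proof}

In each tube with at least $2L+5$ bands, skip two bands at each end and take the next $L$ bands at each end as windows.
The two nooses from Lemma~\ref{lem:window} bound a ring.
Finally, apply Lemma~\ref{lem:deep} to every cap.
We summarize the outcome.

\begin{lemma}\label{lem:cut}
In $O(n)$ time we can subdivide and delete edges, preserving equivalence on $\bar T$, and find $O(k+g)$ disjoint rings with the following properties.
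\begin{enumerate}
\item Each boundary circle of a ring has at most $4w+2$ vertices.
\item The rings avoid the terminals and the original faces incident with terminals.
\item Every face is joined to $F^*$ by a radial curve that meets $O((k+g)w)$ vertices outside the rings.
\end{enumerate}
\end{lemma}
\begin{proof}
The windows are disjoint, and so are the caps. Hence the time is linear.
Before the merging, a face meets one band in its central part and otherwise only bands adjacent to that one.
So a face incident with a terminal meets only bands within two steps of a special band, and the rings avoid these.
For the last property, leave a cap, if necessary, through at most $w+2$ vertices, and then descend by Observation~\ref{obs:descent}.
The descent visits each band at most once and meets $O(1)$ vertices there.
By Lemma~\ref{lem:tubes}, all but $O((k+g)w)$ bands lie inside rings.
\end{proof}

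\section{Compressing a Disk}\label{sec:disk}
This section proves the following lemma.

\begin{lemma}\label{lem:disk}
Given a piece $H$ on a disk with $b$ boundary vertices, we can compute an equivalent minor of size $O(b^3)$ in $O(|H|)$ time.
\end{lemma}

\subsection{From a Disk to Ladders}
We treat the components of $H$ separately and delete all edges of those with fewer than two boundary vertices.
So assume that $H$ is connected and $b\ge2$. Then every face is a disk containing at most one gap.
Let $R$ be the bipartite plane graph with a node for each vertex and each face of $H$, and an edge for each corner.
Place the node of each boundary face on its gap, so that the boundary of the disk is a cycle $Z$ of $R$ of length $2b$.

Take a breadth-first search tree of $R$ rooted on $Z$, and let $S$ be the union of its paths from the root to the nodes of $Z$.
These paths have length at most $b$.
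All edges of $S\cup Z$ outside the tree $S$ are incident with the outer face.
Hence the bounded faces of $S\cup Z$ are exactly the interiors of the fundamental cycles of these edges.
As $R$ is bipartite, each such cycle consists of two shortest paths with common ends.
We call the piece inside it a \emph{lens}.
There are at most $2b$ lenses, and their total size is $O(|H|)$.

Fix a lens. Let $a$ be the common end of its two sides that is closer to the root; we draw it at the top.
Let $u_1,\dots,u_\ell$ and $v_1,\dots,v_\ell$ be the vertices of $H$ on the two sides, from top to bottom, where $\ell\le b$.
Here $u_i=v_i$ only at a common end of the sides.
A \emph{ladder} consists of disjoint $u_i$--$v_i$ paths $P_1,\dots,P_\ell$, the \emph{rows}, and non-crossing edges between consecutive rows, the \emph{rungs}.

\begin{lemma}\label{lem:lens}
Every lens has an equivalent minor that is a ladder, and it can be found in linear time.
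\end{lemma}
\begin{proof}
Let $\rho$ be the distance from $a$ in the part of $R$ in the lens, and put $\rho_i=\rho(u_i)=\rho(v_i)$. Thus $\rho_{i+1}=\rho_i+2$.
If $u_i=v_i$, let $P_i$ be this vertex.
Otherwise let $P_i$ be a $u_i$--$v_i$ path in $\partial\{f:\rho(f)<\rho_i\}$, which exists by Observation~\ref{obs:parity}.
All vertices of $P_i$ have $\rho=\rho_i$. So the rows are disjoint, and their inner vertices are not boundary vertices.

A \emph{jump} is a path with distinct ends on rows that uses no other vertex and no edge of a row.
We claim that
\begin{equation}\label{eq:top}
\text{no jump with both ends on $P_i$ lies above $P_i$.}
\end{equation}
Such a jump lies strictly below $P_{i-1}$ if $i>1$, so in all cases its vertices have $\rho\ge\rho_i$.
Hence the faces enclosed between the jump and $P_i$ have $\rho>\rho_i$, as do the faces below $P_i$.
But every edge of $P_i$ has a side with $\rho<\rho_i$. This proves~\eqref{eq:top}.

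Consider the components left after removing the rows.
By~\eqref{eq:top}, a component with neighbors on both $P_{i-1}$ and $P_i$ has exactly one neighbor on $P_i$. Contract it into that neighbor.
Delete the other components and all non-row edges with both ends on one row.
The result is a ladder in which every jump between different rows is represented by a rung with the same ends.

It remains to show that a linkage $\mathcal P$ with the fewest non-row edges for its pattern has no jump with both ends on one row.
A \emph{dip} at $P_i$ is a subpath of $\mathcal P$ below $P_i$ that meets $P_i$ exactly in its two ends. Its \emph{base} is the subpath of $P_i$ between them.
By~\eqref{eq:top}, it suffices to exclude dips.
Choose a dip $J$, with ends $p$ and $q$, first with $i$ minimum and then with a shortest base.

No edge of $\mathcal P$ leaves an inner vertex of the base downward. Such a path could neither end in the region bounded by $J$ nor cross $J$, so it would return and form a dip with a shorter base.
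Now suppose that a component of $\mathcal P\cap P_i$ meets the base but contains neither $p$ nor $q$.
Then $\mathcal P$ continues upward from both of its ends.
By~\eqref{eq:top} both continuations next meet a row on $P_{i-1}$. This is impossible for $i=1$, and for $i>1$ it gives a dip at $P_{i-1}$.

So $\mathcal P$ meets the base only in an initial segment from $p$ to some $p'$ and a final segment from some $q'$ to $q$, and both belong to the path containing $J$.
Replacing the part of this path between $p'$ and $q'$ by the subpath of $P_i$ between them saves a non-row edge, a contradiction.
\end{proof}

\subsection{Combing a Ladder}
A word $\omega$ over $\{1,\dots,2\ell-1\}$ defines a ladder $\Lambda(\omega)$ as follows.
Start with the vertices $u_1,\dots,u_\ell$ as the \emph{front} vertices of the rows.
The letter $2i-1$ extends row $i$ by an edge to a new front vertex.
The letter $2i$ adds a rung between the front vertices of rows $i$ and $i+1$.
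The final front vertices are $v_1,\dots,v_\ell$.

Every ladder arises in this way.
Let $A_{2i-1}$ be the edges of row $i$, and let $A_{2i}$ be the rungs between rows $i$ and $i+1$.
The drawing orders each $A_j\cup A_{j+1}$ from left to right, and these orders determine the ladder.
Insert $A_1,A_2,\dots$ into one list in turn, placing the elements of $A_{j+1}$ according to their order relative to $A_j$.
This produces a word for the ladder in linear time.

\begin{lemma}\label{lem:comb}
Every ladder has an equivalent minor with at most $\binom{2\ell}{2}$ edges, and it can be found in linear time.
\end{lemma}
\begin{proof}
The following moves on $\omega$ preserve the equivalence class of $\Lambda(\omega)$.
\begin{itemize}
\item $jj'\leftrightarrow j'j$ for $|j-j'|\ge2$. The graph does not change.
\item $jj\leftrightarrow j$. This adds or removes a parallel edge or a subdivision.
\item $j(j+1)j\leftrightarrow(j+1)j(j+1)$. This exchanges a triangle and a claw with the same three outer vertices. In both, every pattern on these three vertices has a linkage, so Lemma~\ref{lem:glue} applies.
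\end{itemize}
Interpret the letter $j$ as the transposition of positions $j$ and $j+1$.
Scan $\omega$ while maintaining a permutation $\sigma$ of $2\ell$ elements, initially the identity.
On reading $j$, if $\sigma(j)<\sigma(j+1)$, keep the letter and swap these two entries. Otherwise drop the letter.
The kept word $\omega'$ is always a reduced word for $\sigma$, so it has at most $\binom{2\ell}{2}$ letters.

When $j$ is dropped, $\sigma$ has a reduced word $\omega''j$.
Any two reduced words for a permutation are connected by moves of the first and third kinds~\cite[Theorem 3.3.1]{BB}.
Hence the moves transform $\omega'j$ into $\omega''jj$, then into $\omega''j$, and then into $\omega'$.
So the final word defines an equivalent ladder.
Dropping an even letter deletes a rung, and dropping an odd letter contracts a row edge.
The moves preserve the set of letters that occur, so distinct boundary vertices stay distinct.
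\end{proof}

Applying Lemmas~\ref{lem:lens} and~\ref{lem:comb} to every lens, and gluing by Lemma~\ref{lem:glue}, proves Lemma~\ref{lem:disk}.

\section{Compressing a Ring}\label{sec:ring}
This section proves the following lemma.

\begin{lemma}\label{lem:ring}
Given a ring $H$ with $|X|,|Y|\le b$, we can compute an equivalent ring of size $O(b^6)$ in $O(|H|)+b^{O(1)}$ time.
A linkage of the new ring can be lifted to $H$ in the same time.
\end{lemma}

We put $D=15b^2$ and call a ring \emph{thick} if its thickness exceeds $2D$.

\subsection{Height Functions}
Suppose that $H$ has a traversing path.
Lift $H$ to the universal cover of the annulus, an infinite strip with translation $\tau$. The lifted faces are bounded.
A \emph{height function of period $p\ge1$} is an integer function $\phi$ on the lifted faces such that $\phi(\tau f)=\phi(f)+p$, and faces with a common vertex differ by at most one.
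It is stored by its values on one period.

A family of $p$ disjoint traversing paths defines a height function: number their lifts from left to right, and let $\phi=j$ between lifts $j$ and $j+1$.
Conversely, let $\phi$ be a height function that is non-decreasing along both boundary lines.
By Observation~\ref{obs:parity}, $E_j=\partial\{f:\phi(f)\ge j\}$ contains a path between the two boundary vertices at which $\phi$ steps from $j-1$ to $j$.
The graphs $E_j$ are disjoint, and $\tau E_j=E_{j+p}$.
So the paths in $E_1,\dots,E_p$ project to disjoint traversing paths of $H$, the \emph{level paths} of $\phi$.
They can be found in linear time.

\begin{lemma}\label{lem:interpolate}
Let $H$ be thick.
Let $\mathcal Q$ be a family of $q\le b+1$ traversing paths that are disjoint, except that a vertex of $Y$ may be the end of two of them.
Let $\phi_X$ and $\phi_Y$ be height functions of the same period $p<q$.
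In linear time we can find an integer $m$ and a height function $\phi$ of period $p$ such that
\begin{enumerate}
\item $\phi=\phi_X$ where $\delta_X\le b$, and $\phi=\phi_Y+mp$ where $\delta_Y\le b$;
\item if an edge is not in $\mathcal Q$ and both its sides have depth at least $D$, then $\phi$ is equal on these sides.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the lifts of $\mathcal Q$ from left to right, and let $\theta=j/q$ between lifts $j$ and $j+1$.
Across a vertex, $\theta$ changes by at most $1/q$, or by at most $2/q$ if the vertex is in $Y$.
The functions $\phi_X-p\theta$ and $\phi_Y-p\theta$ are invariant under $\tau$ and change by at most $3$ across any vertex.

Let $\kappa$ be the value of $\phi_X-p\theta$ at a fixed boundary face on the $X$-circle.
Every face with $\delta_X\le b$ is within distance $2b$ of this face, so $|\phi_X-p\theta-\kappa|\le6b$ there.
Similarly, since $p\le b$, we can choose $m$ so that $|\phi_Y+mp-p\theta-\kappa|\le7b$ wherever $\delta_Y\le b$.
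Let $\psi=\phi_X$ where $\delta_X\le\delta_Y$, and let $\psi=\phi_Y+mp$ elsewhere. Define
\[
\epsilon=\frac{\max\{0,\;D-\min(\delta_X,\delta_Y)\}}{q},\qquad
\phi=\bigl\lfloor\operatorname{median}(p\theta+\kappa-\epsilon,\ \psi,\ p\theta+\kappa+\epsilon)\bigr\rfloor .
\]
Then $\phi$ has period $p$.
At depth at most $b$ we have $\epsilon\ge(15b^2-b)/(b+1)\ge7b$, so $\phi=\psi$. This gives the first property.
At depth at least $D$ we have $\phi=\lfloor p\theta+\kappa\rfloor$. This gives the second.

It remains to compare the faces at a vertex $v$.
If $v\in Y$, then $\phi=\phi_Y+mp$ on all of them.
Otherwise the first and third arguments of the median vary by at most $(p+1)/q\le1$.
If $\epsilon$ vanishes on all faces at $v$, the median equals the first argument.
If not, thickness implies that $\psi$ is given by the same height function on all faces at $v$, so it too varies by at most one.
Medians and floors preserve this bound.
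\end{proof}

\subsection{Two Kinds of Thick Rings}
\begin{lemma}\label{lem:slack}
Let $H$ be thick, let $|Y|=c\ge1$, and suppose that $Y$ is the only $X$--$Y$ separator of size at most $c$.
In linear time we can find an equivalent subgraph of thickness at most $2D$.
\end{lemma}
\begin{proof}
Give capacity two to the vertices of $Y$ and capacity one to all others.
Every separator then has capacity at least $c+1$.
So one augmentation of a family of $c$ disjoint traversing paths gives a family $\mathcal Q$ as in Lemma~\ref{lem:interpolate}, with $q=c+1$.
Delete every edge outside $\mathcal Q$ whose two sides have depth at least $D$.

Consider a linkage of $H$. It has $p\le c$ traversing paths.
Reroute its visitors by Corollary~\ref{cor:shallow}. They survive the deletion, and all faces at their vertices have depth at most $b$.
If $p\ge1$, apply Lemma~\ref{lem:interpolate} with both $\phi_X$ and $\phi_Y$ equal to the height function of the traversing paths.
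The level paths of $\phi$ use no deleted edge.
They join the same pairs as before, because adding $mp$ on one boundary line only changes the lift of each end.
They avoid the visitors, because $\phi$ is constant on the faces at any vertex of a visitor.

Finally, take a minimal subpath of a path in $\mathcal Q$ from a vertex on a face with $\delta_X<D$ to a vertex on a face with $\delta_Y<D$.
Its inner vertices now have degree two, so a radial curve can run alongside it.
The thickness is therefore at most $2D$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $H$ be thick, let $|X|=|Y|=c\ge1$, and suppose that $H$ has $c$ disjoint traversing paths.
In $O(|H|+b^3)$ time we can compute an equivalent ring of thickness $O(b^2)$ and size $O(b^3)$.
Linkages can be lifted in the same time.
\end{lemma}
\begin{proof}
Let $\mathcal Q=\{Q_i:i\in\mathbb Z_c\}$ be these paths in cyclic order, where $Q_i$ joins $x_i\in X$ to $y_i\in Y$.
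Consider a pattern with $p$ traversing pairs.

\emph{Patterns with $p<c$.}
We claim that such a pattern has a linkage if and only if its pairs can be joined by disjoint curves through the interior of the annulus.
Necessity is clear, so suppose that the curves are given.
The curve for a pair $\pi=\{x_i,x_j\}$ cuts off an interval of the $X$-circle.
Let $F_\pi$ be the set of faces between $Q_i$ and $Q_j$ on the side of this interval.
The intervals are nested or disjoint, so Lemma~\ref{lem:truncate} gives the visitors on $X$.
The visitors on $Y$ are obtained in the same way, and the two families are disjoint by thickness.

If $p\ge1$, let $\phi_X$ be the height function of those $Q_i$ for which $x_i$ is in a traversing pair, and define $\phi_Y$ likewise using the $y_i$.
The curves match these vertices in cyclic order.
So we can number the lifts such that the start of lift $j$ in the first family is paired with the end of lift $j$ in the second.
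Apply Lemma~\ref{lem:interpolate} with $q=c$. The level paths join the traversing pairs.
They avoid the visitors on $X$, since the paths defining $\phi_X$ avoid all sets $V_\pi$ on that side; the same holds on $Y$.
This proves the claim.
The construction takes linear time: membership in each set $F'_\pi$ of Lemma~\ref{lem:truncate} is tested in constant time, and the searches for the paths visit disjoint vertex sets.

\emph{Patterns with $p=c$.}
A pattern with a linkage has the form $\{\{x_i,y_{i+r}\}:i\in\mathbb Z_c\}$ for some \emph{shift} $r$.
Let $\phi_{\mathcal Q}$ be the height function of $\mathcal Q$, extended to each vertex by the maximum over its faces.
Every height function of period $c$ has the form $\phi=\phi_{\mathcal Q}+\eta$ for an integer function $\eta$ on the faces of $H$.
Conversely, such a $\phi$ is a height function if and only if it extends to the vertices so that $\phi(v)-1\le\phi(f)\le\phi(v)$ at every corner $(v,f)$.

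Form a digraph on the vertices and faces of $H$.
For each corner let $s=\phi_{\mathcal Q}(v)-\phi_{\mathcal Q}(f)\in\{0,1\}$, computed in the cover. Add an arc $v\to f$ of length $s$ and an arc $f\to v$ of length $1-s$.
The condition says that $\eta$ increases along each arc by at most its length.
The boundary faces on each circle lie on a directed cycle of length zero. So $\eta$ has constant values $\eta(X)$ and $\eta(Y)$ on them.
The level paths of $\phi$ then realize the shift $\eta(X)-\eta(Y)$.

Let $d$ be the distance in the digraph, which we compute from $X$ and from $Y$ in linear time. Here $X$ and $Y$ stand for their boundary faces.
The difference $\eta(X)-\eta(Y)$ lies between $r^-=-d(X,Y)$ and $r^+=d(Y,X)$.
Every integer in this range is attained by $\min(e,d(X,\cdot))$ or $\min(e,d(Y,\cdot))$ for some $e\ge0$.
So the possible shifts are exactly $r^-,\dots,r^+$ modulo $c$, and each can be realized in linear time.

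\emph{The new ring.}
Put $\nu=\min(c,r^+-r^-)$.
Take $2D+2+\nu$ concentric cycles of length $c$, where cycle $j$ has vertices $z_{i,j}$ for $i\in\mathbb Z_c$.
Add all edges $z_{i,j}z_{i,j+1}$. For the last $\nu$ pairs of consecutive cycles, also add all edges $z_{i,j}z_{i+1,j+1}$.
Name the $i$th vertex of the first cycle $x_i$, and the $i$th vertex of the last cycle $y_{i+r^-}$.

This ring satisfies the hypotheses of the lemma, so it has the same patterns with $p<c$ as $H$.
A linkage with $p=c$ meets every cycle once per path, and so uses a perfect matching between consecutive cycles.
The last $\nu$ pairs of cycles offer exactly two matchings each, with shifts $0$ and $1$. The other pairs offer only shift $0$.
Hence the possible shifts are $r^-,\dots,r^-+\nu$ modulo $c$, as in $H$.
A linkage of the new ring supplies the curves or the shift needed to construct one in $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ring}]
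Compute the maximum number $c$ of disjoint traversing paths.
If $c=0$, each component of $H$ meets at most one circle. Fill in the other circle and apply Lemma~\ref{lem:disk}. The result is a minor, so it can be drawn in the annulus.

Let $c\ge1$. Cut along a noose through the minimum separator closest to $X$.
Then cut the part containing $Y$ along a noose through its minimum separator closest to $Y$.
This gives at most three zones.
A zone whose two bounding curves touch has a crossing curve of length at most one and is left alone, without further cutting.
Every other zone is a ring.
If an outer zone is thick, Lemma~\ref{lem:slack} applies to it by the choice of the separators.
If the middle zone is thick, Lemma~\ref{lem:tight} applies to it.

After these replacements each zone has thickness $O(b^2)$, and the two nooses have length $c\le b$.
So the whole ring has thickness $O(b^2)$.
Cutting along a shortest radial curve across it gives a disk with $O(b^2)$ boundary vertices. Lemma~\ref{lem:disk} reduces this disk to size $O(b^6)$.
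All replacements are valid by Lemma~\ref{lem:glue}, and all except that of Lemma~\ref{lem:tight} are minors.
\end{proof}

\section{Constructing the Kernel and Reconstructing a Linkage}
\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Take the threshold $w$ from Lemma~\ref{lem:mazoit}, \ref{lem:tw} or~\ref{lem:faces}, respectively.
If $n\le(k+g+w)^C$ for a suitable constant $C$, return $G$.
Otherwise all terms polynomial in $k+g+w$ below are $O(n)$.

Apply Lemma~\ref{lem:cut}, and compress each ring by Lemma~\ref{lem:ring}.
The rings are disjoint, so this takes $O(n)$ time.
Any two points of a compressed ring are joined inside it by a radial curve of length $O(w^6)$.
By the third property in Lemma~\ref{lem:cut}, every face is now within distance $O((k+g)w^6)$ of $F^*$.

Take a shortest-path tree from $F^*$ in the incidence graph, and a spanning tree of the dual that crosses none of its edges.
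Exactly $g$ edges are left over, and cutting along them and the first tree turns the surface into a disk~\cite{Eppstein}.
This remains true if we prune the tree to its paths from $F^*$ to the terminals and to the ends of the leftover edges.
The resulting disk has $O((k+g)^2w^6)$ boundary vertices, including all copies of the terminals.
Apply Lemma~\ref{lem:disk} and glue the disk back.
By Lemma~\ref{lem:glue}, the result $G'$ is equivalent to $G$ on $\bar T$. Its size is $O((k+g)^6w^{18})$, which gives the three bounds.

Outside the rings we only subdivided, deleted and contracted edges, and the rings avoid the faces incident with terminals.
So in case (c) the terminals still lie on $h$ faces.
To lift a linkage, undo the steps in reverse order. Each takes $O(n)$ time in total.
\end{proof}

To solve the kernel in case (c) we use the following result of Schrijver~\cite{Schrijver}.
Given a plane graph, a set of faces, and walks with ends on these faces, one can find in polynomial time disjoint paths homotopic to the walks in the plane minus these faces, if such paths exist.
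We spell out the number of homotopy classes that have to be tried.

\begin{lemma}\label{lem:xp}
A plane instance of size $N$ whose terminals lie on $h$ faces can be solved in $N^{O(h)}$ time.
\end{lemma}
\begin{proof}
We may assume that the graph is connected, and we can find the faces by brute force.
For $h=1$ there is only one homotopy class, so let $h\ge2$.
Take a minimal subtree of the dual containing the $h$ faces.
Make a hole in each of these faces, touching the terminals assigned to it, and in each branching face of the subtree.
The subtree gives $O(h)$ disjoint arcs that cut the punctured sphere into a polygon with $O(h)$ sides. A solution crosses these arcs at most $N$ times.

Call a path of a solution \emph{trivial} if it cuts off a disk from the punctured sphere.
By Euler's formula, the other paths form $O(h)$ classes of parallel curves.
Guess the terminal pairs of the two outermost paths of each class.
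After removing bigons with the cutting arcs, these paths consist of non-crossing chords between distinct sides of the polygon.
They are determined up to isotopy by the number of chords between each two sides.
Only $O(h)$ of these numbers are nonzero, so there are $N^{O(h)}$ choices.
Also guess, on each hole, a gap that no trivial path cuts off.

These guesses determine the homotopy classes of all other paths.
Cut along the guessed paths. If a remaining pair lies in a region that is a disk, its class is unique.
Otherwise its path is trivial, since every non-trivial path lies in a disk between the two outermost paths of its class.
It is then homotopic to the boundary interval between its ends that avoids the guessed gap.
The edges not crossed by the cutting arcs form a connected spanning subgraph, so each class is represented by a walk of polynomial length.
Run Schrijver's algorithm for every guess.
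\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:times}]
Compute $G'$, solve the instance on it, and lift the solution. Let $N=|G'|$.
Cho, Oh and Wiederrecht~\cite{COW} solve an instance of size $N$, treewidth $\mathsf{tw}$ and Euler genus at most $g$ in time $2^{O(k^2+g^2)}N$, and also in time $(k+g+\mathsf{tw})^{O(k+g)}N$.
Applying these algorithms to the components of $G'$, with $\mathsf{tw}\le N$, gives (a) and (b).
For (c), Lemma~\ref{lem:xp} takes time $(2^hk)^{O(h)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a planar embedding in linear time~\cite{HT}, and treat the components separately.
Choose one face at each terminal and apply case (c) of Corollary~\ref{cor:times} with $h\le2k$.
The running time is $O(n)+2^{O(k^2)}k^{O(k)}=O(n)+2^{O(k^2)}$.
\end{proof}

\end{document}
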